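\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cov}{\mathtt{cov}}
\newcommand{\non}{\mathtt{non}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Three restriction theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consistently, Lebesgue measure has an extremal extension to every countably
generated $\sigma$-algebra containing the Borel sets. This settles a problem
of von Weizs\"acker in the form left open by Ros{\l}anowski and Shelah.
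Two further theorems concern continuous restrictions of arbitrary real
functions to sets which are large in measure, category or Hausdorff measure.
\end{abstract}

\section{Introduction}

This paper contains three theorems on the size of the sets on which an
arbitrary real function agrees with a Borel or continuous one. Every real
function is continuous on a dense set \cite{blumberg}, some real function is
continuous on no set of size $\fc$ \cite{sz}, and it is consistent that every
real function is continuous on an uncountable set \cite{ars}.

The first theorem concerns the problem on measure extensions which gave rise
to the measure theoretic version of this topic.

\begin{definition}
An \emph{enlargement} is a countably generated $\sigma$-algebra of subsets of
$[0,1]$ containing the Borel sets. An \emph{extension} to an enlargement $\cA$
is a countably additive measure on $\cA$ which agrees with Lebesgue measure on
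the Borel sets. It is \emph{extremal} if it is an extreme point of the convex
set of all extensions to $\cA$.
\end{definition}

Von Weizs\"acker \cite{weizsacker} considered two statements, which I label
as in \cite{rs}.
\begin{itemize}
\item[$(\boxtimes)$] Some enlargement has an extension but no extremal
extension.
\item[$(\otimes)$] Some function $f:[0,1]\to[0,1]$ has a graph of planar outer
measure one and agrees with each Borel function only on a null set.
\end{itemize}
He showed that $\non(\cN)=\fc$ implies $(\otimes)$, and that $(\otimes)$
implies $(\boxtimes)$. The question whether $(\otimes)$ is provable in ZFC
became Problem 1 of \cite{ciesielski}; see also \cite{bc}. It was answered by
the following result. A function $F:\R^2\to\R$ is \emph{sup-measurable} if
$x\mapsto F(x,g(x))$ is Lebesgue measurable whenever $g$ is.

\begin{fact}
\label{rsfact}
\textup{(Ros{\l}anowski and Shelah \cite{rs}, Sections 3 and 4)} If ZFC is
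consistent, then it is consistent with the conjunction of these statements:
\begin{itemize}
\item[\textup{(C)}] every function $f:\R\to\R$ is continuous on some nonnull
set;
\item[\textup{(S)}] every sup-measurable function is Lebesgue measurable.
\end{itemize}
\end{fact}

This left the original statement $(\boxtimes)$ undecided. The introduction of
\cite{rs} asks whether it fails in the model constructed there, and records
the consistency of its failure as open. Both questions have a positive answer.

\begin{theorem}
\label{first}
\begin{enumerate}
\item The statements $(\boxtimes)$ and $(\otimes)$ are equivalent.
\item \textup{(C)} holds if and only if every enlargement has an extremal
extension.
\item Assume \textup{(S)}. If $\mu$ is an extension to an enlargement $\cA$,
then on any finitely many sets in $\cA$ it agrees with some extremal extension.
\end{enumerate}
In particular, $(\boxtimes)$ is independent of ZFC.
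\end{theorem}

Thus in the model of Fact~\ref{rsfact} extremal extensions always exist, and
they are dense among all extensions in the topology of setwise convergence.
The proof is short, and Fact~\ref{rsfact} is its only forcing input. Item (2)
rests on an exhaustion argument. The other two items also need a change of
variables which reduces an arbitrary extension to planar Lebesgue measure.

The second theorem compares (C) with its counterpart for category. Answering a
question of Fremlin, Shelah \cite{shelah} proved it consistent that every real
function is continuous on a nonmeager set. The models of \cite{shelah} and
\cite{rs} are built by unrelated methods, and it is natural to ask for one
model with both properties. There is none.

\begin{theorem}
\label{second}
There is a function $f:\R\to\R$ such that every set on which $f$ is continuous
is null or meager.
\end{theorem}

I have not found this statement in print, but its ingredients are known. They
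are the small sets of Grzegorek \cite{grzegorek1,grzegorek2}, and the idea of
using such a set as the range of a function. Fremlin used that idea to produce
a function on a nonnull set with no continuous restriction to a nonnull set;
his argument is in the introduction of \cite{rs}.

The third theorem shows that the obstruction behind Theorem~\ref{second} can
disappear as soon as Lebesgue measure is replaced with a larger Hausdorff
measure.

\begin{definition}
A \emph{gauge} is a continuous nondecreasing function
$h:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. The \emph{Hausdorff
measure} $\cH^h(A)$ of a set $A\subset\R$ is the limit as $\delta\to0$ of the
infimum of the sums $\sum_ih(\diam\,E_i)$, taken over the countable covers of
$A$ by sets $E_i$ of diameter at most $\delta$.
\end{definition}

\begin{theorem}
\label{third}
In each of the Sacks, Miller and Laver models, the following are equivalent
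for every gauge $h$:
\begin{enumerate}
\item every function $f:\R\to\R$ is continuous on a set of positive
$\cH^h$-measure;
\item $\lim_{t\to0}h(t)/t=\infty$.
\end{enumerate}
In particular, in these models every real function is continuous on a set of
Hausdorff dimension one.
\end{theorem}

The three models are the countable support iterations of length $\omega_2$ of
the respective forcings over a model of CH. The statement (C) and Shelah's
statement fail in all of them, so Fact~\ref{rsfact} does not apply. I do not
know whether Shelah's statement is compatible with item (1) of
Theorem~\ref{third} for some gauge. Example~\ref{lastexample} shows that this
would require $\fc>\aleph_2$.

Lebesgue measure is denoted by $\lambda$ and its outer measure by $\lambda^*$.
For a nonnull Borel set $B\subset[0,1]$, $\lambda_B$ is the restriction of
$\lambda$ to $B$ normalized to a probability measure. The null and meager
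ideals are $\cN$ and $\cM$. Background on their cardinal invariants can be
found in \cite{bj}, and on Borel sets and measures in \cite{kechris}. A
function is \emph{continuous on} $A$ if its restriction to $A$ is continuous.
It then agrees on $A$ with a Borel function, by \cite[3.8]{kechris}. Functions
are identified with their graphs.

\section{Extremal extensions}

Write $Q=[0,1]^2$. For a set $H\subset Q$ and a function $g:[0,1]\to[0,1]$ put
\[
H^g=\{x\in[0,1]:(x,g(x))\in H\}.
\]
Call $H$ \emph{free} if $H^g$ is null for every Borel function $g$. Free sets
are closed under subsets and finite unions. Call $H$ \emph{thick} for a Borel
probability measure $\nu$ on $Q$ if every Borel set disjoint from $H$ is
$\nu$-null. It is then thick for every probability measure absolutely
continuous with respect to $\nu$. In these terms, $(\otimes)$ says that some
function $f:[0,1]\to[0,1]$ is free and thick for $\lambda\times\lambda$.

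The change of variables mentioned in the introduction is the following lemma.
Its proof is deferred to Section~\ref{conditional}.

\begin{lemma}
\label{straight}
Let $B\subset[0,1]$ be a nonnull Borel set and $\rho$ a Borel probability
measure on $Q$ with first marginal $\lambda_B$. If $H\subset B\times[0,1]$ is
free and thick for $\rho$, then there is a set $H'\subset B\times[0,1]$ which
is free and thick for $\lambda_B\times\lambda$. If $H$ is a partial function,
then $H'$ can be taken to be one as well.
\end{lemma}

\begin{lemma}
\label{exhaust}
Let $H\subset Q$, and let $B\subset[0,1]$ be Borel. Either there is a Borel
function $g$ with $\lambda^*(B\cap H^g)=\lambda(B)$, or there is a nonnull
Borel set $B'\subset B$ such that $H\cap(B'\times[0,1])$ is free.
\end{lemma}

\begin{proof}
Say that a nonnull Borel set $C\subset B$ is good if
$\lambda^*(C\cap H^g)=\lambda(C)$ for some Borel function $g$. A maximal
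disjoint family of good sets is countable. List it as $C_n$, with witnesses
$g_n$, and let $B'=B\setminus\bigcup_nC_n$. If $B'$ is null, then any Borel
function equal to $g_n$ on each $C_n$ gives the first alternative. If $B'$ is
not null, it gives the second. Indeed, if $B'\cap H^g$ were nonnull for a Borel
function $g$, then a Borel hull of this set inside $B'$ would be good,
contradicting maximality.
\end{proof}

For a function $f:[0,1]\to[0,1]$ let $\cA_f=\{C^f:C\subset Q\text{ Borel}\}$.
This is an enlargement. Every enlargement has this form: if it is generated by
sets $A_n$, $n\in\omega$, take $f=\sum_n2\cdot3^{-n-1}1_{A_n}$. The next lemma
is standard. It underlies \cite{weizsacker}, and its second item is a case of
the extremality criterion of Douglas \cite{douglas} and Plachky \cite{plachky}.

\begin{lemma}
\label{dictionary}
Let $f:[0,1]\to[0,1]$ be any function.
\begin{enumerate}
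\item The formula $\nu(C)=\mu(C^f)$ is an affine bijection between the
extensions $\mu$ to $\cA_f$ and the Borel probability measures $\nu$ on $Q$
with first marginal $\lambda$ for which $f$ is thick.
\item The extension $\mu$ is extremal if and only if $\nu$ is the image $\nu_g$
of $\lambda$ under $x\mapsto(x,g(x))$ for some Borel function $g$.
\item For a Borel function $g$, the function $f$ is thick for $\nu_g$ if and
only if the set $\{x:f(x)=g(x)\}$ has outer measure one.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), an extension $\mu$ clearly yields such a measure $\nu$. In the other
direction, let $f$ be thick for $\nu$. If $C^f=D^f$, then $C\triangle D$ misses
$f$ and so is $\nu$-null. If $C^f$ and $D^f$ are disjoint, the same is true of
$C\cap D$. Hence $\mu(C^f)=\nu(C)$ defines a countably additive measure, and it
extends $\lambda$.

For (2), $\nu_g$ is the only measure with first marginal $\lambda$
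concentrated on the graph of $g$, so it is extremal. Suppose that $\nu$ is not
of this form, and let $x\mapsto\nu_x$ be its disintegration over the first
coordinate \cite[17.35]{kechris}. For a nonnull set of points $x$ the measure
$\nu_x$ is not a point mass. So there is a rational $r$ such that
$0<\nu_x([0,r])<1$ for a nonnull set of $x$. Put
$\phi(x,y)=1_{[0,r]}(y)-\nu_x([0,r])$. The measures $(1+\phi)\nu$ and
$(1-\phi)\nu$ are distinct, both have first marginal $\lambda$, and $f$ is
thick for both. Their average is $\nu$.

For (3), let $E=\{x:f(x)=g(x)\}$. If a Borel set $C\subset Q$ misses $f$, then
$C^g$ is a Borel set missing $E$, of measure $\nu_g(C)$. If a Borel set
$N\subset[0,1]$ misses $E$, then $g\restriction N$ is a Borel set missing $f$,
of $\nu_g$-measure $\lambda(N)$.
\end{proof}

Combining the last two lemmas gives the following observation.

\begin{corollary}
\label{cor}
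$\cA_f$ has no extremal extension if and only if $f\restriction B$ is free for
some nonnull Borel set $B$.
\end{corollary}

I now prove the three items of Theorem~\ref{first}. For each nonnull Borel set
$B$, fix a Borel isomorphism $\pi_B:[0,1]\to B$ carrying $\lambda$ to
$\lambda_B$ \cite[17.41]{kechris}. Fix also a diffeomorphism
$\psi:\R\to(0,1)$.

For item (1), if $f$ witnesses $(\otimes)$, then $\cA_f$ witnesses
$(\boxtimes)$ by Lemma~\ref{dictionary}. Suppose conversely that $\cA_f$
witnesses $(\boxtimes)$, and let $\nu$ correspond to one of its extensions.
Corollary~\ref{cor} gives a nonnull Borel set $B$ with $f\restriction B$ free.
This set is thick for the normalized restriction of $\nu$ to $B\times[0,1]$.
By Lemma~\ref{straight} there is a partial function $H'$ on $B$ which is free
and thick for $\lambda_B\times\lambda$. Extend it to a function $f'$ on $B$ by
using the value of $f$ wherever $H'$ is undefined. Then $f'$ is still thick,
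and it is free since it is contained in $H'\cup(f\restriction B)$. So
$f'\circ\pi_B$ witnesses $(\otimes)$.

For item (2), note first that (C) holds if and only if no function
$f:[0,1]\to[0,1]$ is free. If (C) holds, apply it to $f\circ\psi$. Then $f$ is
continuous on a nonnull set, so it is not free. If no such function is free
and $f:\R\to\R$ is given, then $\psi\circ f$ agrees with a Borel function $g$
on a nonnull set $E\subset[0,1]$. By Lusin's theorem, $g$ is continuous on a
compact set $K$ with $\lambda([0,1]\setminus K)<\lambda^*(E)$. So $f$ is
continuous on the nonnull set $E\cap K$.

Now if $f$ is free, then $\cA_f$ has no extremal extension. If $\cA_f$ has no
extremal extension, then $f\restriction B$ is free for some nonnull Borel set
$B$, and $f\circ\pi_B$ is a free function on $[0,1]$. This proves (2).

For item (3), observe that (S) implies that
\begin{equation}
\label{star}
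\text{every free subset of $Q$ is null for $\lambda\times\lambda$.}
\end{equation}
Indeed, the characteristic function of a free set $H$ is sup-measurable, since
its superposition with any measurable function vanishes almost everywhere. So
$H$ is measurable. Its horizontal sections are null because constant functions
are Borel, and Fubini's theorem gives \eqref{star}.

Let $\mu$ be an extension to $\cA_f$, let $\nu$ correspond to it, and let
$x\mapsto\nu_x$ be the disintegration of $\nu$. The given finitely many sets
can be replaced by the atoms of the algebra they generate. These have the form
$C_i^f$ for a partition $C_i$, $i<k$, of $Q$ into Borel sets. Put
$w_i(x)=\nu_x(\{y:(x,y)\in C_i\})$, so that $\sum_iw_i=1$.

There is a Borel partition $B_i$, $i<k$, of $[0,1]$ such that $w_i>0$ on $B_i$
and $\lambda(B_i)=\nu(C_i)$. To get it, for each nonempty $J\subset k$ let
$P_J$ be the set of points $x$ with $\{i:w_i(x)>0\}=J$. Divide $P_J$ into Borel
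pieces indexed by $i\in J$, of measures $\int_{P_J}w_i\,d\lambda$. Let $B_i$ be
the union of the pieces with index $i$.

Fix $i<k$ and a nonnull Borel set $B\subset B_i$. Let $\rho$ be the measure
with density
\[
\frac{1_{C_i\cap(B\times[0,1])}(x,y)}{\lambda(B)\,w_i(x)}
\]
with respect to $\nu$. Its first marginal is $\lambda_B$, and the set
$f\cap C_i\cap(B\times[0,1])$ is thick for it. By Lemma~\ref{straight} and
\eqref{star}, this set is not free.

Lemma~\ref{exhaust}, applied to $f\cap C_i$ and $B_i$, therefore gives a Borel
function $g_i$ such that
\[
E_i=\{x\in B_i:g_i(x)=f(x)\text{ and }(x,g_i(x))\in C_i\}
\]
has outer measure $\lambda(B_i)$. Let $g$ be equal to $g_i$ on each $B_i$. It
agrees with $f$ on the set $\bigcup_iE_i$ of outer measure one, so $\nu_g$
corresponds to an extremal extension $\mu'$. The Borel set $B_i\cap C_i^g$
contains $E_i$, so it has full measure in $B_i$. As the sets $C_i^g$ are
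disjoint, it follows that
\[
\mu'(C_i^f)=\lambda(C_i^g)=\lambda(B_i)=\nu(C_i)=\mu(C_i^f)
\]
for every $i<k$. This proves (3).

Finally, $(\boxtimes)$ holds under CH by von Weizs\"acker's result, and it
fails in the model of Fact~\ref{rsfact} by item (2). The proof of
Theorem~\ref{first} is complete.

\section{Measure and category}

The following lemma treats the two ideals together. It builds a set which is
wellordered by a Borel relation, and applies to it the classical argument with
Fubini's theorem.

\begin{lemma}
\label{index}
Let $I$ be $\cN$ or $\cM$, and suppose that $\cov(I)\leq\non(I)$. There is a
function $f:\R\to\R$ which agrees with each Borel function only on a set in
$I$.
\end{lemma}

\begin{proof}
Let $\kappa=\cov(I)$. Fix a Borel set $W\subset\R^2$ whose vertical sections
$W_b$ include all $G_\delta$ and all $F_\sigma$ sets \cite[22.3]{kechris}. By
recursion on $\xi<\kappa$ choose reals $a_\xi$ and $b_\xi$ so that
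\begin{itemize}
\item $a_\xi\notin\bigcup_{\eta<\xi}W_{b_\eta}$;
\item $W_{b_\xi}$ belongs to $I$ and contains $\{a_\eta:\eta\leq\xi\}$.
\end{itemize}
The first choice is possible because $\xi<\cov(I)$, and the second because
$\xi<\non(I)$. Thus $a_\eta\in W_{b_\xi}$ if and only if $\eta\leq\xi$.

Let $\alpha:\R\to\kappa$ be a function with all fibers in $I$, and let
$\iota:\R^2\to\R$ be a Borel isomorphism. Define
$f(x)=\iota(a_{\alpha(x)},b_{\alpha(x)})$.

Suppose that $f$ agrees with a Borel function $g$ on a set $A\notin I$. Write
$\iota^{-1}\circ g=(g_0,g_1)$, and consider the Borel relation
\[
x\mathrel Ry\iff g_0(x)\in W_{g_1(y)}.
\]
For $x,y\in A$ it is equivalent to $\alpha(x)\leq\alpha(y)$. Take the least
$\gamma\leq\kappa$ such that $\{x\in A:\alpha(x)<\gamma\}\notin I$, and replace
$A$ by this set. Then $\{x\in A:\alpha(x)\leq\alpha(y)\}\in I$ for every
$y\in A$.

Let $B\supset A$ be a Borel hull of $A$ with respect to $I$. So a Borel subset
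of $B$ belongs to $I$ as soon as its intersection with $A$ does. It follows
that every $y\in A$ satisfies
\[
\{x\in B:x\mathrel Ry\}\in I\quad\text{and}\quad
\{x\in B:\lnot\,y\mathrel Rx\}\in I.
\]
The set of all $y\in B$ satisfying these two conditions is Borel
\cite[16.1, 17.25]{kechris}. It contains $A$, so its complement in $B$ belongs
to $I$. Apply Fubini's theorem if $I=\cN$, and the Kuratowski--Ulam theorem if
$I=\cM$. The first condition shows that $B^2\cap R$ is null, respectively
meager, and the second shows the same for $B^2\setminus R$. This is impossible
since $B\notin I$.
\end{proof}

Theorem~\ref{second} is now immediate. If $\cov(\cN)\leq\non(\cN)$, use the
lemma for $\cN$. Otherwise Rothberger's inequalities \cite[Section 2.1]{bj}
give
\[
\cov(\cM)\leq\non(\cN)<\cov(\cN)\leq\non(\cM),
\]
and the lemma applies to $\cM$.

\begin{corollary}
\label{invariants}
If every enlargement has an extremal extension, then $\non(\cN)<\cov(\cN)$. If
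every real function is continuous on a nonmeager set, then
$\non(\cM)<\cov(\cM)$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{index}, together with Theorem~\ref{first}(2) for the first
assertion.
\end{proof}

\section{Hausdorff measures}

Let $P$ be the Sacks, Miller or Laver forcing, viewed as a family of subtrees
of $\omega^{<\omega}$. Miller trees are taken to have one or infinitely many
immediate successors at each node. Let $V_\alpha$, $\alpha\leq\omega_2$, be the
successive models in the countable support iteration of $P$ over a model of CH.
Two standard facts about $V_{\omega_2}$ will be used.
\begin{itemize}
\item It satisfies $\non(\cN)=\cov(\cN)=\cov(\cM)=\aleph_1$
\cite[Chapter 7]{bj}. For Laver forcing, the value of $\non(\cN)$ comes from
the preservation of outer measure \cite{js}.
\item For every function $F:\omega_1\times2^\omega\to2^\omega$ in
$V_{\omega_2}$ there is $\alpha<\omega_2$ such that the restriction of $F$ to
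$\omega_1\times(2^\omega\cap V_\alpha)$ belongs to $V_\alpha$. This is the
usual reflection argument, from properness, the $\aleph_2$-chain condition, and
CH in the intermediate models.
\end{itemize}

The plan is to split the binary digits of a real into two groups. The large
group ranges over a nonnull set of size $\aleph_1$, and this alone makes the
Hausdorff measure infinite. The small group is chosen so that the value of the
function can be read from it. Graphs over nonnull sets were used to obtain
large Hausdorff dimension in \cite{zindulka}. The reading is done by the next
lemma. Its last step is the density argument which computes the covering
numbers of the tree ideals in \cite{jms,grss}.

\begin{lemma}
\label{decode}
In $V_{\omega_2}$, let $U$ be a set of size $\aleph_1$ and let
$F:U\times2^\omega\to2^\omega$ be any function. There are a set
$D\subset2^\omega$, a continuous function $g:D\to2^\omega$, and points
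$v_u\in D$ such that $F(u,v_u)=g(v_u)$ for all $u\in U$.
\end{lemma}

\begin{proof}
A \emph{labeling} is a function $v:\omega^{<\omega}\to\{0,1,*\}$. Identify the
space of labelings with $2^\omega$ by a homeomorphism coded in the ground
model. For a finite or infinite sequence $s$ of natural numbers, let $v[s]$ be
the list of labels of the initial segments of $s$, with the stars deleted.

For every tree $p\in P$ there is a labeling $v_p$ with this property: for each
$y\in2^\omega$ there is $q\subset p$ in $P$ such that $v_p[s]=y$ for all
branches $s$ of $q$. To define it, call a splitting node of $p$ \emph{active}
if $P$ is the Miller or Laver forcing, or if $P$ is the Sacks forcing and the
node has an even number of splitting nodes strictly below it. Label the
immediate successors of each active node by $0$ and $1$. Use both labels, and
in the Miller and Laver cases use each infinitely often. Give all other
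sequences the label $*$. For $y\in2^\omega$ let
\[
q=\{t\in p:v_p[t]\text{ is an initial segment of }y\}.
\]
In the Sacks case, $q$ retains every second splitting along each branch. In
the other two cases, every splitting node of $p$ which lies in $q$ retains
infinitely many successors. So $q\in P$. Every branch $s$ of $q$, in any model,
passes through infinitely many active nodes, and hence $v_p[s]=y$.

Assume that $U=\omega_1$, and choose $\alpha<\omega_2$ reflecting $F$ as above.
Let $s$ be the $P$-generic real over $V_\alpha$ added by the next step of the
iteration. Let $D$ be the set of labelings $v$ with $v[s]$ infinite, and put
$g(v)=v[s]$. Each initial segment of $g(v)$ is determined by finitely many
values of $v$, so $g$ is continuous on $D$.

Fix $u\in U$ and work in $V_\alpha$. For any $p\in P$, apply the property of
$v_p$ to $y=F(u,v_p)$. This gives $q\leq p$ forcing $v_p[\dot s]=F(u,v_p)$. By
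genericity there is a labeling $v_u\in V_\alpha$ with $v_u[s]=F(u,v_u)$.
\end{proof}

To prove Theorem~\ref{third}, work in $V_{\omega_2}$. Suppose first that
$h(t)/t\to\infty$, and let $f:\R\to\R$ be given. The numbers
$c_n=2^nh(2^{-n-1})$ tend to infinity. Choose $n_0<n_1<\dots$ so that
$n_{k+1}>n_k+1$ and $c_n\geq4^{k+1}$ for all $n>n_k$. Then
$a=\{n_k:k\in\omega\}$ is infinite and coinfinite, and
\[
\epsilon_n=2^{|a\cap n|}/c_n\to0.
\]
Let $m$ be the coin tossing measure on $2^{\omega\setminus a}$. Choose a set
$U\subset2^{\omega\setminus a}$ of size $\aleph_1$ with $m^*(U)>0$ and with no
eventually constant members.

Let $\beta:2^\omega\to[0,1]$ send a sequence to the real with that binary
expansion. It is a homeomorphism between the sequences which are not
eventually constant and the points which are not dyadic rationals. For
$u\in U$ and $v\in2^a$ choose $F(u,v)\in2^\omega$ with
\[
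\beta(F(u,v))=\psi(f(\beta(u\cup v))).
\]
Identify $2^a$ with $2^\omega$, and let $g$ and $v_u$ be given by
Lemma~\ref{decode}. Put $A=\{\beta(u\cup v_u):u\in U\}$. For $x\in A$,
\[
\psi(f(x))=\beta\bigl(g(\beta^{-1}(x)\restriction a)\bigr),
\]
so $f$ is continuous on $A$.

It remains to estimate $\cH^h(A)$. For $E\subset\R$ let
$U_E=\{u\in U:\beta(u\cup v_u)\in E\}$. Suppose that
$2^{-n-1}<\diam\,E\leq2^{-n}$. Then $E\cap A$ lies in two dyadic intervals of
length $2^{-n}$, and each of them fixes $n-|a\cap n|$ coordinates of $u$. So
\[
m^*(U_E)\leq2\cdot2^{|a\cap n|-n}=2\epsilon_nh(2^{-n-1})
\leq2\epsilon_nh(\diam\,E).
\]
If $\diam\,E=0$, then $U_E$ has at most one point. Hence every countable cover
of $A$ by sets $E_i$ of diameter at most $2^{-N}$ satisfies
\[
m^*(U)\leq2\sup_{n\geq N}\epsilon_n\cdot\sum_ih(\diam\,E_i).
\]
Letting $N\to\infty$ gives $\cH^h(A)=\infty$.

Suppose now that $h(t)/t$ does not tend to infinity. There are a constant $C$
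and positive numbers $t_k\to0$ with $h(t_k)\leq Ct_k$. Covering an interval $J$
by intervals of length $t_k$ shows that $\cH^h(J)\leq C\lambda(J)$. So every
Lebesgue null set is $\cH^h$-null. Since $\cov(\cN)=\aleph_1$,
Lemma~\ref{index} gives a function which is continuous only on null sets, and
item (1) of the theorem fails.

For the last sentence of Theorem~\ref{third}, use a gauge equal to
$t\log(1/t)$ near zero.

\section{Examples}

The following examples mark the limits of Theorem~\ref{third}.

\begin{example}
In each of the three models there is one function all of whose sets of
continuity are both null and meager. Indeed, $\cov(\cN)=\cov(\cM)=\aleph_1$, so
Lemma~\ref{index} gives functions $f_0$ for $\cN$ and $f_1$ for $\cM$. Take
$x\mapsto\iota(f_0(x),f_1(x))$, where $\iota:\R^2\to\R$ is a Borel isomorphism.
By Theorem~\ref{third}, this function is nevertheless continuous on a set of
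dimension one.
\end{example}

\begin{example}
The set of continuity cannot be required to have positive dimension in every
interval, even for Borel functions. This parallels Brown's theorem for
Lebesgue measure \cite{brown}. Let $G$ be a dense $G_\delta$ set of Hausdorff
dimension zero, and write its complement as a union of closed nowhere dense
sets $K_n$, $n\geq1$. Let $f=0$ on $G$, and elsewhere let $f(x)$ be the least
$n$ with $x\in K_n$. Suppose that $f$ is continuous on $A$ and that
$x\in A\setminus G$. Then $f$ is constant on $A\cap J$ for some open interval
$J$ around $x$, and so $A\cap J\subset K_{f(x)}$. Thus $A$ is either contained
in $G$ or not dense.
\end{example}

\begin{example}
\label{lastexample}
Suppose that $\fc\leq\aleph_2$ and that every real function is continuous on a
nonmeager set. Corollary~\ref{invariants} gives $\cov(\cM)=\fc$. Therefore
every set of reals of size less than $\fc$ has strong measure zero
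\cite[Chapter 8]{bj}, and so it is $\cH^h$-null for every gauge $h$. The
function of Sierpi\'nski and Zygmund \cite{sz} then refutes item (1) of
Theorem~\ref{third} for all gauges at once.
\end{example}

\section{Conditional measures}
\label{conditional}

Only Lemma~\ref{straight} remains to be proved. The argument applies the
familiar transformation by distribution functions on each vertical line.

Let $B$, $\rho$ and $H$ be as in the lemma, and let $x\mapsto\rho_x$ be a Borel
disintegration of $\rho$ over $\lambda_B$. I first show that almost every
$\rho_x$ is atomless. The set
\[
S=\{(x,y)\in B\times[0,1]:\rho_x(\{y\})>0\}
\]
is Borel and has countable vertical sections. By the Lusin--Novikov theorem
\cite[18.10]{kechris}, it is covered by the graphs of countably many Borel
functions. Let $g$ be one of them. Since $H$ is free, $H^g$ is contained in a
Borel null set $N$. The part of $g$ outside $N\times[0,1]$ misses $H$, so it is
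$\rho$-null by thickness. The set $N\times[0,1]$ is $\rho$-null as well. Hence
$\rho(S)=0$. After setting $\rho_x=\lambda$ on a Borel $\lambda_B$-null set of
points $x$, every $\rho_x$ is atomless.

Define functions from $Q$ to $[0,1]$ by
\[
\Phi(x,y)=\rho_x([0,y]),\qquad \Psi(x,t)=\min\{y\in[0,1]:\Phi(x,y)\geq t\}.
\]
The function $\Phi$ is Borel, and continuous in $y$. The function $\Psi$ is
Borel because $\Psi(x,t)\leq y$ is equivalent to $\Phi(x,y)\geq t$. The
distribution function of an atomless probability measure carries that measure
to $\lambda$. So the map $T(x,y)=(x,\Phi(x,y))$ carries $\rho$ to
$\lambda_B\times\lambda$.

The Borel set $D=\{(x,y):\Psi(x,\Phi(x,y))=y\}$ has $\rho$-measure one. To see
this, note that if $(x,y)\notin D$ then $\rho_x((r,y])=0$ for some rational
$r\in[0,y)$. For fixed $x$ and $r$, the points $y>r$ with this property form a
$\rho_x$-null interval.

Let $H'$ be the image of $H\cap D$ under $T$. Since $T$ preserves the first
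coordinate, $H'\subset B\times[0,1]$, and $H'$ is a partial function if $H$ is.

The set $H'$ is thick for $\lambda_B\times\lambda$. If a Borel set $C$ misses
$H'$, then $T^{-1}(C)\cap D$ misses $H$, and so
$(\lambda_B\times\lambda)(C)=\rho(T^{-1}(C)\cap D)=0$.

The set $H'$ is also free. Let $g$ be a Borel function, and put
$g'(x)=\Psi(x,g(x))$. If $(x,g(x))\in H'$, then $g(x)=\Phi(x,y)$ for some $y$
with $(x,y)\in H\cap D$. By the definition of $D$, this $y$ equals $g'(x)$.
Therefore $(H')^g\subset H^{g'}$, and the latter set is null. This proves
Lemma~\ref{straight}.

\end{document}
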